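\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\e}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\s}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\dS}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\us}{u^*}
\newcommand{\conv}{\operatorname{Conv}}
\numberwithin{equation}{section}

\begin{document}

\title[Constant $\sigma_k$ curvature hypersurfaces in Minkowski space]
{A short construction of entire constant $\sigma_k$ curvature hypersurfaces in Minkowski space}
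\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wang and Xiao that Minkowski space contains entire, strictly convex, spacelike hypersurfaces of constant $\s_k$ curvature with prescribed lightlike directions. Approximate solutions are obtained as Perron envelopes, and their regularity comes from Lorentz invariance. A lower bound for the smallest principal curvature then gives both the smoothness and the strict convexity of the limit. The proof needs no boundary derivative estimates, no previously constructed hypersurfaces other than hyperboloids and cylinders, and no constant rank or splitting theorem.
\end{abstract}

\maketitle

\section{Introduction}
Write $\R^{n,1}$ for $\R^{n+1}$ equipped with the inner product
\[\langle X,Y\rangle=X_1Y_1+\cdots+X_nY_n-X_{n+1}Y_{n+1}.\]
A graph $\M_u=\{(x,u(x))\}$ is \emph{spacelike} if $|Du|<1$, and \emph{entire} if $u$ is defined on all of $\R^n$. We call it \emph{strictly convex} if its principal curvatures $\ka=(\ka_1,\dots,\ka_n)$ are positive. This paper is about entire, strictly convex, spacelike solutions of
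\be\label{eq}
\s_k(\ka[\M_u])=\binom nk,
\ee
where $\s_k$ denotes the elementary symmetric polynomial of degree $k$. The model solution is the hyperboloid $u=\sqrt{1+|x|^2}$. One looks for other solutions by prescribing the set of directions in which $u$ grows like $|x|$.

For $k=1$, such solutions were found by Treibergs \cite{Tre} and Choi--Treibergs \cite{CT}, and classified by Bonsante--Seppi--Smillie \cite{BSS2}. The case $k=n$ was studied by Li \cite{Li}, Guan--Jian--Schoen \cite{GJS} and Bayard--Schn\"urer \cite{BS}, and settled for $n=2$ in \cite{BSS}. For $k=2$, Bayard \cite{Bay} and Bayard--Seppi \cite{BSe} constructed solutions with very general asymptotics, without a convexity conclusion. After the work of Ren--Wang--Xiao \cite{RWX} on $k=n-1$, Wang--Xiao \cite{WX} obtained strictly convex solutions for all $1<k<n$. The extensions in \cite{RWX2, WX2} build on their method.

\subsection{Main result}
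Let $B$ be the open unit ball of $\R^n$. For a closed set $\F\subset\dS^{n-1}=\p B$, let $\conv(\F)$ be its convex hull, let $\Omega$ be the interior of $\conv(\F)$, and put $V_\F(x)=\max_{\theta\in\F}x\cdot\theta$. Our purpose is to give a simpler proof of the following result, which is Theorem 1 of \cite{WX}.

\begin{theo}\label{main}
Let $1\leq k<n$, and let $\F\subset\dS^{n-1}$ be the closure of a nonempty open set, with $\p\F\in C^{1,1}$. Then \eqref{eq} has a smooth, entire, strictly convex, spacelike solution $u$ with
\be\label{bounds}
V_\F(x)\leq u(x)\leq\sqrt{1+|x|^2}\quad\text{on }\R^n.
\ee
In particular, $u(x)-|x|\to0$ uniformly as $|x|\to\infty$ with $x/|x|\in\F$. The image of the Gauss map is $Du(\R^n)=\Omega$.
\end{theo}

The Gauss image of a strictly convex hypersurface is open, so $\Omega$ is what is meant in \cite{WX} by the convex hull of $\F$ in the disc. The regularity of $\p\F$ enters our proof only through the interior ball condition:
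\be\label{cap}
\text{each $\theta\in\F$ lies on the boundary of a closed spherical cap contained in $\F$.}
\ee
Here caps have radius in $(0,\pi)$. Thus Theorem \ref{main} holds for every nonempty closed set satisfying \eqref{cap}. The second existence theorem of \cite{WX} comes as a by-product.

\begin{theo}\label{full}
Let $1\leq k<n$ and $q\in C^2(\dS^{n-1})$. Then \eqref{eq} has exactly one smooth, entire, strictly convex, spacelike solution with $u(x)-|x|-q(x/|x|)\to0$ as $|x|\to\infty$. Its principal curvatures are bounded, and $Du(\R^n)=B$.
\end{theo}

\subsection{Idea of the proof}
The proof in \cite{WX} solves Dirichlet problems for the Legendre transform $\us$ on subdomains of $\Omega$, which requires second derivative estimates up to the boundary. The barriers are the entire solutions of \cite{CT} and \cite{BS}. The passage to the limit uses a delicate spacelike cutoff function and a Pogorelov estimate for the largest curvature. Strict convexity is recovered at the end from a constant rank theorem and a splitting theorem. We keep the Legendre transform and replace the rest by three steps.

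First, we solve the equation for $\us$ on the whole ball, with boundary data $j\vp$, where $\vp\geq0$ vanishes exactly on $\F$. This approximates data equal to $+\infty$ off $\F$, in the spirit of \cite{BSS}. The Lorentz group acts on the ball and preserves subsolutions, and so does averaging. It follows at once that the Perron envelope is $C^{1,1}$. This is the device of Bedford--Taylor \cite{BT} for the complex Monge--Amp\`ere equation, with Lorentz transformations in place of holomorphic automorphisms.

Second, the local gradient estimate follows from convexity, by comparison with the hyperboloid on one side and with cylinders $\mathbb H^{n-1}\times\R$ on the other. Product hypersurfaces also serve as lower barriers in \cite{BSe}.

Third, we estimate the \emph{smallest} curvature from below. By \eqref{eq}, this also bounds the largest one from above. The function $f=\ka_{\min}^{1/k}$ is a supersolution of the Jacobi operator. This fact is a dual form of the Jacobi inequalities of Guan--Sroka \cite{GS} and Lu--Tsai \cite{LT} for Hessian quotient equations, and we prove it directly by the Cauchy--Schwarz inequality. One explicit barrier bounds $f$ from below where the hypersurface is close to the hyperboloid. A second one spreads this bound to all compact sets. The scheme follows the doubling method of Qiu \cite{Qiu} and Shankar--Yuan \cite{SY}, which Fung \cite{Fung} applied to Hessian quotients. Our first barrier takes the place of Savin's small perturbation theorem in that method.

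The only deep result we quote is the Evans--Krylov theorem for uniformly elliptic equations.

\subsection{Outline}
Section \ref{pre} collects standard facts. Section \ref{sub} introduces subsolutions and a comparison lemma. The approximating solutions are built in Section \ref{seq}. Section \ref{cv} contains the local estimates and the proofs of the two theorems.

\section{Preliminaries}\label{pre}

\subsection{Spacelike hypersurfaces and the Jacobi operator}
Let $\M$ be a strictly convex spacelike hypersurface satisfying \eqref{eq}, with position vector $X$ and second fundamental form $h$. Its future unit normal $\nu$ takes values in $\Hn=\{Y:\langle Y,Y\rangle=-1,\ Y_{n+1}>0\}$. Subscripts on functions and tensors on $\M$ denote covariant derivatives in an orthonormal frame $\{e_i\}$. We have $X_{ij}=h_{ij}\nu$ and $\nu_i=h_{ij}e_j$, and $h_{ijl}$ is totally symmetric. At a point where $h$ is diagonal, the Gauss and Codazzi equations give the usual commutation formula
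\be\label{simons}
h_{11ii}=h_{ii11}+\ka_1\ka_i^2-\ka_1^2\ka_i.
\ee
Put $\s_k^{ij}=\p\s_k/\p h_{ij}$ and
\[G^{ij}=\frac{\s_k^{ij}}{k\s_k},\qquad L=G^{ij}\nabla_i\nabla_j,\qquad Q=\sum_iG^{ii}\ka_i^2,\qquad J=L-Q.\]
Then $(G^{ij})>0$, $G^{ij}h_{ij}=1$, and $G^{ij}h_{ijl}=0$. We call $J$ the Jacobi operator. For a fixed $E\in\Hn$, consider the functions
\[t=-\langle X,E\rangle,\qquad \Theta=-\langle\nu,E\rangle,\qquad\tau=-\langle X,\nu\rangle.\]
Note that $\Theta$ is the hyperbolic cosine of the distance from $\nu$ to $E$ in $\Hn$. Direct differentiation gives, in a principal frame,
\be\label{ids}
|\nabla t|^2=\Theta^2-1,\quad\Theta_i=\ka_it_i,\quad Lt=\Theta,\quad J\Theta=0,\quad J\tau=-1.
\ee

In what follows, $S$ runs over the subsets of $\{1,\dots,n\}$ with $k$ elements, and $\ka_S=\prod_{i\in S}\ka_i$. Thus $\s_k=\sum_S\ka_S$ and $\ka_i\s_k^{ii}=\sum_{S\ni i}\ka_S$. In particular,
\be\label{maxmin}
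\ka_{\max}\,\ka_{\min}^{k-1}\leq\s_k(\ka).
\ee

\begin{lemm}\label{alg}
Suppose that all $\ka_i\geq0$ and $\s_k(\ka)=\binom nk$.

(1) $QG^{ii}\geq n^{-2}$ for every $i$.

(2) There is $\e=\e(n,k)\in(0,1)$ such that $(1-\e)Q>1$ whenever $\ka_{\min}\leq1/2$.
\end{lemm}
\begin{proof}
Let $\ka_n=\ka_{\max}$. Then $G^{nn}$ is the smallest of the $G^{ii}$. Also $G^{nn}\ka_n$ is the largest of the numbers $G^{ii}\ka_i$, whose sum is $1$. Hence $QG^{ii}\geq(G^{nn}\ka_n)^2\geq n^{-2}$, and $Q\geq\ka_{\max}/n$.

The $\ka_S$ have mean $1$. By the arithmetic-geometric mean inequality and Jensen's inequality,
\[Q=\binom nk^{-1}\sum_S\ka_S\cdot\frac1k\sum_{i\in S}\ka_i\geq\binom nk^{-1}\sum_S\ka_S^{1+1/k}\geq1,\]
with $Q=1$ only for $\ka=(1,\dots,1)$. Since $Q\to\infty$ as $\ka_{\max}\to\infty$, part (2) follows by compactness.
\end{proof}

The constant $\e$ is fixed from now on.

\subsection{The Gauss map and the Legendre transform}\label{lt}
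Put $w(\xi)=\sqrt{1-|\xi|^2}$ on $\bar B$. We identify $\xi\in B$ with $(\xi,1)/w\in\Hn$, so that the Gauss map of $\M_u$ is $Du$. For a function $v$ on $B$ let
\[\Lambda[v]=w\,\gamma\,D^2v\,\gamma,\qquad\gamma=(I-\xi\otimes\xi)^{1/2}.\]
Since $\Lambda[-w]=I$, the eigenvalues of $\Lambda[v]$ are those of $D^2v$ relative to the positive definite form $-D^2w$.

If $\us\in C^\infty(B)$ has $D^2\us>0$, then
\[X(\xi)=(D\us,\ \xi\cdot D\us-\us)\]
parametrizes the graph of the Legendre transform $u$ of $\us$ over the open set $D\us(B)$. At $x=D\us(\xi)$ we have $Du=\xi$ and $D^2u=(D^2\us)^{-1}$. The metric of this graph is $I-\xi\otimes\xi$ and its second fundamental form is $D^2u/w$. So its principal curvatures are the eigenvalues of $\Lambda[\us]^{-1}$, and \eqref{eq} becomes
\be\label{dual}
\Lambda[\us]>0,\qquad F(\Lambda[\us])=1,\qquad\text{where }F(A)=\left(\binom nk\frac{\s_n(A)}{\s_{n-k}(A)}\right)^{1/k}.
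\ee
If $E$ corresponds to $\xi_0\in B$, then
\be\label{coords}
t=\frac{u(x)-x\cdot\xi_0}{w(\xi_0)},\qquad\Theta=\frac{1-\xi\cdot\xi_0}{w(\xi_0)\,w(\xi)},\qquad\tau=-\frac{\us(\xi)}{w(\xi)}.
\ee

It is classical that on positive definite matrices $F$ is concave, is homogeneous of degree one, and has positive definite derivative $F'$ (see \cite{Tru}). Hence the set
\[\K=\{A>0:F(A)\geq1\}=\Big\{A>0:\s_k(A^{-1})\leq\binom nk\Big\}\]
is convex and is preserved by adding nonnegative matrices. By \eqref{maxmin}, bounded subsets of $\K$ are uniformly positive definite. So $\K$ is closed in the space of symmetric matrices, and \eqref{dual} says that $\Lambda[\us]\in\p\K$.

\subsection{Interior regularity}
We use the Evans--Krylov theorem in the following form. \emph{Let $\{(a^{ij}_\alpha)\}$ be a uniformly elliptic, uniformly Lipschitz family of coefficient matrices on a ball $N$. If $v\in C^{1,1}(\bar N)$ satisfies $\inf_\alpha a_\alpha^{ij}v_{ij}=1$ almost everywhere, then $v\in C^{2,\beta}_{\rm loc}(N)$ for some $\beta>0$. The exponent and the interior estimates depend only on $n$, $N$, $\sup|v|$, and the ellipticity and Lipschitz constants.} See \cite[Theorems 6.6 and 8.1]{CC}; such a $v$ is a viscosity solution by Bony's maximum principle \cite{Bony}.

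\begin{lemm}\label{reg}
Let $N\subset\{|\xi|\leq r\}$ be a ball, where $r<1$. Let $v\in C^{1,1}(\bar N)$ satisfy $\Lambda[v]\in\p\K$ and $D^2v\leq C_0I$ almost everywhere. Then $v$ is smooth in $N$. Each of its derivatives of order at least two is bounded at the center of $N$ in terms of $n,k,r,C_0$ and the radius of $N$.
\end{lemm}
\begin{proof}
Almost everywhere, $\Lambda[v]$ lies in the compact set $\mathcal C=\{A\in\p\K:A\leq C_0I\}$. By concavity and homogeneity,
\[\min_{A\in\mathcal C}\operatorname{tr}\big(F'(A)\Lambda[v]\big)=F(\Lambda[v])=1\quad\text{a.e.}\]
Subtract an affine function to bound $|v|$, and apply the theorem above. The Schauder estimates for \eqref{dual} give the higher derivatives.
\end{proof}

\section{Subsolutions and barriers}\label{sub}

\subsection{Subsolutions}
We call $\psi\in C(\bar B)$ a \emph{subsolution} if for each $\xi\in B$ there is a smooth function $\chi$ near $\xi$ with
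\[\chi\leq\psi,\qquad\chi(\xi)=\psi(\xi),\qquad\Lambda[\chi](\xi)\in\K.\]
An example is $\ell-w$ with $\ell$ affine. If $P$ is smooth and $\psi-P$ has a local maximum at $\xi\in B$, then $D^2P\geq D^2\chi$ at $\xi$, so $\Lambda[P](\xi)\in\K$. Arguing in the same way on segments shows that subsolutions are convex. The maximum of two subsolutions is a subsolution. So is their average, because $\K$ is convex.

Subsolutions are also Lorentz invariant. Extend $\psi$ to the future cone by $\hat\psi(\lambda\xi,\lambda)=\lambda\psi(\xi)$ for $\lambda>0$. For a Lorentz transformation $g$ preserving this cone, put
\[\psi^g(\xi)=\hat\psi\big(g(\xi,1)\big).\]
The same formula defines $\vp^g$ for a function $\vp$ on $\p B$. For smooth $\chi$, the eigenvalues of $\Lambda[\chi](\xi)$ are those of the form $D^2\hat\chi(Y)$ relative to $-D^2\hat w(Y)$ on $\R^{n+1}/\R Y$, where $Y$ is any positive multiple of $(\xi,1)$. Since $\hat w(Y)=\sqrt{-\langle Y,Y\rangle}$ is invariant under $g$, the function $\psi^g$ is a subsolution whenever $\psi$ is.

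\subsection{Comparison with hyperboloids and cylinders}
For $k\leq m\leq n$ put $c_m=\big(\binom mk/\binom nk\big)^{1/k}$, so that $c_n=1$. The next lemma is the dual form of comparison with a cylinder $\mathbb H^m\times\R^{n-m}$ of radius $c_m$.

\begin{lemm}\label{comp}
Let $D\subset\bar B$ be a compact convex set of dimension $m\geq k$, let $\ell$ be affine, and let $\psi$ be a subsolution. If $\psi\leq\ell-c_mw$ on the relative boundary of $D$, then the same inequality holds on $D$.
\end{lemm}
\begin{proof}
Let $0<c<c_m$. Suppose that $\psi+cw-\ell$ has a positive maximum on $D$. It is attained at a relative interior point $\xi$, and $\xi\in B$. Take $\chi$ as in the definition of a subsolution. Then $D^2\chi\leq-cD^2w$ at $\xi$ on an $m$-dimensional subspace, so at least $m$ eigenvalues of $\Lambda[\chi](\xi)$ are at most $c$. This gives $\s_k(\Lambda[\chi]^{-1})\geq\binom mkc^{-k}>\binom nk$, a contradiction. Now let $c\to c_m$.
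\end{proof}

\section{Construction of the approximating sequence}\label{seq}

\subsection{The Perron envelope}
For $\vp\in C^2(\p B)$, let $\cS(\vp)$ be the set of subsolutions $\psi$ with $\psi\leq\vp$ on $\p B$. It contains $\min\vp-w$, and its members are at most $\max\vp$ by convexity. So the \emph{envelope}
\[\us=\sup\{\psi:\psi\in\cS(\vp)\}\]
is bounded, convex and lower semicontinuous on $\bar B$.

\begin{prop}\label{perron}
The envelope $\us$ is smooth in $B$ and solves \eqref{dual}.
\end{prop}
\begin{proof}
\textbf{Step 1.} We show that $\us\in C^{1,1}_{\rm loc}(B)$. Let $\xi_0$ range over a compact subset of $B$, and let $Y\in\Hn$ be the corresponding point. For a unit vector $e$ tangent to $\Hn$ at $Y$, let $g_s$ be the boost in the plane of $Y$ and $e$, so that $g_sY=Y\cosh s+e\sinh s$. Since $\vp\in C^2$,
\[\tfrac12(\vp^{g_s}+\vp^{g_{-s}})\leq\vp+Cs^2\quad\text{on $\p B$, for }|s|\leq1,\]
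with $C$ independent of $\xi_0$ and $e$. Therefore
\[\tfrac12(\psi_1^{g_s}+\psi_2^{g_{-s}})-Cs^2\in\cS(\vp)\quad\text{for all }\psi_1,\psi_2\in\cS(\vp).\]
Evaluating at $\xi_0$ and taking the supremum over $\psi_1$ and $\psi_2$, we find
\[\widehat{\us}(g_sY)+\widehat{\us}(g_{-s}Y)\leq2\widehat{\us}(Y)+C's^2.\]
Let $\ell$ be an affine function supporting $\us$ at $\xi_0$. Then $\hat\ell$ is linear, $\hat\ell\leq\widehat{\us}$, and $\hat\ell(g_sY)+\hat\ell(g_{-s}Y)=2\widehat{\us}(Y)\cosh s$. Subtracting gives
\[0\leq(\widehat{\us}-\hat\ell\,)(g_sY)\leq C''s^2.\]
The curves $s\mapsto g_sY$ are all the unit speed geodesics through $Y$. Hence $0\leq\us(\xi)-\ell(\xi)\leq C'''|\xi-\xi_0|^2$ near $\xi_0$, locally uniformly in $\xi_0$. A convex function with this property is locally $C^{1,1}$.

\textbf{Step 2.} Let $\xi_0$ be a point at which $\us$ has a second order Taylor polynomial $T$; by Step 1, almost every point is of this kind. We show that $\Lambda[T](\xi_0)\in\p\K$. Below, $\delta>0$ is small, and $N$ is a closed ball about $\xi_0$ whose radius is small depending on $\delta$.

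Suppose that $\Lambda[T](\xi_0)\notin\K$. Then $P=T+\delta|\xi-\xi_0|^2$ satisfies $\Lambda[P]\notin\K$ on $N$ and $P>\us$ on $\p N$. If $\psi\in\cS(\vp)$ has $\psi(\xi_0)$ close enough to $\us(\xi_0)$, then $\psi-P$ has an interior maximum in $N$. This is impossible for a subsolution.

Suppose that $\Lambda[T](\xi_0)$ is interior to $\K$. Then, for small $\delta'>0$, the function $P=T-\delta|\xi-\xi_0|^2+\delta'$ satisfies $\Lambda[P]\in\K$ on $N$ and $P<\us$ on $\p N$. By compactness, the maximum $\psi$ of finitely many members of $\cS(\vp)$ exceeds $P$ on $\p N$. The function equal to $\max\{\psi,P\}$ on $N$ and to $\psi$ elsewhere belongs to $\cS(\vp)$. It exceeds $\us$ at $\xi_0$, again a contradiction.

Lemma \ref{reg} now completes the proof.
\end{proof}

\subsection{The approximating solutions}
Let $\F$ be as in Theorem \ref{main}. Fix $\vp\in C^2(\p B)$ with $\vp\geq0$ and $\{\vp=0\}=\F$. For $j=1,2,\dots$, let $\us_j$ be the envelope of $\cS(j\vp)$, and put
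\be\label{uj}
u_j(x)=\max_{\xi\in\bar B}\big(x\cdot\xi-\us_j(\xi)\big),\qquad x\in\R^n.
\ee
Let $\M_j$ be the hypersurface associated with $\us_j$ in Subsection \ref{lt}. It is the part of the graph of $u_j$ over $D\us_j(B)$, that is, over those $x$ for which the maximum in \eqref{uj} is attained in $B$. It is smooth, spacelike and strictly convex, and it satisfies \eqref{eq}.

\section{Convergence to an entire hypersurface}\label{cv}

\subsection{Local $C^0$ estimates}
We have $-w\in\cS(j\vp)$, and each member of $\cS(j\vp)$ is convex and nonpositive on $\F$. Hence
\be\label{c0}
\us_j\geq-w\ \text{ on }\bar B,\qquad\us_j\leq0\ \text{ on }\conv(\F).
\ee
It follows that every $u_j$ satisfies \eqref{bounds}. The $\us_j$ increase with $j$, so the $u_j$ decrease to a convex function $u$ satisfying \eqref{bounds}.

\begin{lemm}\label{c0lem}
(1) If, along a subsequence, $\xi_j\to\xi$ in $\bar B$ and $\us_j(\xi_j)$ is bounded above, then $\xi\in\conv(\F)$.

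(2) Each $\theta\in\F$ is an endpoint of a chord of $\bar B$ on which $\us_j\leq-c_{n-1}w$ for all $j$.

(3) There is $\xi_0\in\Omega$ such that, for the corresponding $E\in\Hn$ and all $j$, we have $\tau\geq1-\e/2$ on $\M_j\cap\{\Theta\leq2\}$.
\end{lemm}
\begin{proof}
(1) Otherwise there is an affine $\ell$ with $\ell(\xi)>0$ and $\ell<0$ on $\F$. For each $A>0$, we have $A\ell\leq j\vp$ on $\p B$ when $j$ is large, and then $\us_j\geq A\ell-w$. Thus $\us_j(\xi_j)\to\infty$.

(2) By \eqref{cap}, $\theta$ lies on an $(n-2)$-sphere contained in $\F$. Apply Lemma \ref{comp} to the members of $\cS(j\vp)$ on the flat disc bounded by this sphere, with $m=n-1\geq k$ and $\ell=0$.

(3) The convex hull of a cap contains a half-space of $\Hn$. So $\Omega$ contains hyperbolic balls of every radius, and we can choose $\xi_0$ such that the ellipsoid $D=\{\Theta\leq4/\e\}$ lies in $\Omega$. By \eqref{coords}, the function $\ell=\e w\Theta/4$ is affine, and $\ell-w=0$ on $\p D$. By \eqref{c0} and Lemma \ref{comp} with $m=n$, we get $\us_j\leq\ell-w$ on $D$. That is, $\tau\geq1-\e\Theta/4$ on $D$.
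\end{proof}

\subsection{Local $C^1$ estimates}
\begin{lemm}\label{c1}
For each $R>0$ there is $r<1$ such that, for all large $j$, the graph of $u_j$ over $\{|x|\leq R\}$ is contained in $\M_j$ and satisfies $|Du_j|\leq r$.
\end{lemm}
\begin{proof}
Otherwise, along a subsequence, there are points $x_j\to x$ with $|x_j|\leq R$, and maximizers $\xi_j$ in \eqref{uj} for $x_j$, such that $\xi_j\to\theta\in\p B$. The numbers $\us_j(\xi_j)=x_j\cdot\xi_j-u_j(x_j)$ are bounded, so $\theta\in\F$ by Lemma \ref{c0lem}(1). For $\xi$ on the chord given by Lemma \ref{c0lem}(2), we get from \eqref{c0}
\[x_j\cdot\xi+c_{n-1}w(\xi)\leq u_j(x_j)\leq x_j\cdot\xi_j+w(\xi_j).\]
In the limit, $c_{n-1}w(\xi)\leq R|\xi-\theta|$. This fails as $\xi\to\theta$ along the chord, where $w(\xi)$ is comparable to $|\xi-\theta|^{1/2}$.
\end{proof}

\subsection{Local $C^2$ estimates}
In the next three lemmas, $\us\in C^\infty(B)$ is any solution of \eqref{dual}, $\M$ is the associated hypersurface, and
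\[f=\ka_{\min}^{1/k}.\]
The first lemma says that $Jf\leq0$ in a weak sense.

\begin{lemm}\label{jac}
If $\omega$ is smooth and $\omega/f$ has a positive local maximum at $X_0\in\M$, then $J\omega(X_0)\leq0$.
\end{lemm}
\begin{proof}
Choose a principal frame at $X_0$ with $\ka_1=\ka_{\min}$, and extend it by parallel transport along the geodesics from $X_0$. The smooth function
\[\mu=\frac1{(h^{-1})_{11}}=h_{11}-\sum_{p,q>1}h_{1p}\,(\tilde h^{-1})_{pq}\,h_{q1},\qquad\tilde h=(h_{pq})_{p,q>1},\]
satisfies $\mu\geq\ka_{\min}$, with equality at $X_0$. At that point put $y_{pq}=h_{pq1}/\sqrt{\ka_p\ka_q}$. Then
\[\mu_i=h_{11i},\qquad\mu_{ii}=h_{11ii}-2\sum_{p>1}\frac{h_{1pi}^2}{\ka_p}=h_{11ii}-2\ka_i\sum_{p>1}y_{ip}^2.\]
The constant $\s_k$ is the sum of the principal $k\times k$ minors of $h$. Differentiating it twice in the direction $e_1$ gives
\[\sum_i\s_k^{ii}h_{ii11}=\sum_S\ka_S\Big[\sum_{p,q\in S}y_{pq}^2-\Big(\sum_{p\in S}y_{pp}\Big)^2\Big].\]
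Together with \eqref{simons} and $\ka_i\s_k^{ii}=\sum_{S\ni i}\ka_S$, this yields
\[k\s_k\,(L\mu-Q\mu+\mu^2)=\sum_S\ka_S\Big[\sum_{p,q\in S}y_{pq}^2-2\sum_{i\in S}\sum_{p>1}y_{ip}^2-\Big(\sum_{p\in S}y_{pp}\Big)^2\Big].\]
If $1\notin S$, the bracket is nonpositive. If $1\in S$, it is at most
\[y_{11}^2-\sum_{p\in S\setminus\{1\}}y_{pp}^2-\Big(\sum_{p\in S}y_{pp}\Big)^2\leq\Big(1-\frac1k\Big)y_{11}^2.\]
The last step is the Cauchy--Schwarz inequality, since $y_{11}$ is the sum of the $k$ numbers $\sum_{p\in S}y_{pp}$ and $-y_{pp}$, $p\in S\setminus\{1\}$. As $y_{11}=\mu_1/\mu$, we obtain
\[L\mu\leq Q\mu+\Big(1-\frac1k\Big)\frac{G^{11}\mu_1^2}{\mu}.\]
Hence $L(\mu^{1/k})\leq\frac1kQ\mu^{1/k}$, and $J(\mu^{1/k})\leq0$ at $X_0$.

Let $b>0$ be the value of $\omega/f$ at $X_0$. The function $b\mu^{1/k}-\omega$ is nonnegative near $X_0$ and vanishes there. Therefore $J\omega\leq bJ(\mu^{1/k})\leq0$ at $X_0$.
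\end{proof}

The first barrier works where $\tau$ is close to $1$, its value on the hyperboloid.

\begin{lemm}\label{seed}
If $\us\geq-w$ on $B$, then $f\geq1/4$ wherever $\tau\geq1-\e/2$.
\end{lemm}
\begin{proof}
The hypothesis means that $\tau\leq1$. For any $E\in\Hn$ and $\delta>0$, put
\[\omega=\tau-(1-\e)-\delta\Theta.\]
Then $\omega\leq\e$, and $\omega<0$ outside the compact set $\{\Theta\leq\e/\delta\}$. By \eqref{ids}, $J\omega=(1-\e)Q-1$. At a positive maximum of $\omega/f$, Lemmas \ref{jac} and \ref{alg}(2) force $\ka_{\min}>1/2$, and so $f>1/2$. Hence $\omega\leq2\e f$ on $\M$. Letting $\delta\to0$ gives $2\e f\geq\tau-1+\e$.
\end{proof}

The second barrier spreads this bound.

\begin{lemm}\label{spread}
Fix $E\in\Hn$ and $s>2$. Suppose that $D=\M\cap\{t\leq s\}$ is compact, that $t\geq0$ and $\Theta\leq\Theta_*$ on $D$, and that $f\geq1/4$ on $D\cap\{\Theta\leq2\}$. Then $f\geq c(n,s,\Theta_*)>0$ on $\M\cap\{t\leq s-2\}$.
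\end{lemm}
\begin{proof}
Let $A=4n^2$ and $\beta=e^{A\Theta_*}$, and put
\[\rho=\frac{e^{A\Theta}}\beta-t,\qquad\omega=e^{\beta\rho}-e^{\beta(1-s)},\qquad a=\frac{Ae^{A\Theta}}\beta.\]
On $D$ we have $-t\leq\rho\leq1-t$. So $\omega\leq e^\beta$ on $D$, $\omega\leq0$ where $t=s$, and
\be\label{low}
\omega\geq e^{\beta(2-s)}-e^{\beta(1-s)}>0\quad\text{where }t\leq s-2.
\ee
By \eqref{ids},
\[\rho_i=(a\ka_i-1)t_i,\qquad L\rho=a\Theta Q-\Theta+Aa\sum_iG^{ii}\ka_i^2t_i^2.\]
Since $\beta\geq A/a$, and in particular $1/\beta\leq a\Theta/2$, we get
\begin{align*}
\frac{J\omega}{\beta e^{\beta\rho}}&\geq L\rho+\beta\sum_iG^{ii}\rho_i^2-\frac Q\beta\\
&\geq\frac{a\Theta Q}2-\Theta+\frac Aa\sum_iG^{ii}t_i^2\big[(a\ka_i)^2+(a\ka_i-1)^2\big]\\
&\geq\frac{a\Theta Q}2-\Theta+\frac{2(\Theta^2-1)}{aQ}.
\end{align*}
In the last line we used $z^2+(z-1)^2\geq1/2$ and Lemma \ref{alg}(1). Where $\Theta\geq2$ we have $\Theta^2-1\geq\Theta$, so the right side is at least
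\[\Theta\Big(\frac{aQ}2+\frac2{aQ}-1\Big)\geq\Theta>0.\]
A positive maximum of $\omega/f$ on $D$ is attained where $t<s$, and therefore, by Lemma \ref{jac}, where $\Theta<2$. Hence $\omega\leq4e^\beta f$ on $D$. The lemma follows from \eqref{low}.
\end{proof}

\subsection{Convergence to a strictly convex solution}
\begin{proof}[Proof of Theorem \ref{main}]
Take $\xi_0$ and $E$ from Lemma \ref{c0lem}(3). By \eqref{c0} and Lemma \ref{seed}, $f\geq1/4$ on $\M_j\cap\{\Theta\leq2\}$ for every $j$. Since $\xi_0$ is interior to $\conv(\F)$, the bounds \eqref{bounds} for $u_j$ and formula \eqref{coords} give
\[c|x|\leq t\leq C(1+|x|)\quad\text{on the graph of }u_j,\]
with positive constants independent of $j$.

Fix $R>0$, and choose $s$ so that $t\leq s-2$ over $\{|x|\leq R+1\}$ for all $j$. Apply Lemma \ref{c1} on $\{|x|\leq s/c\}$. For large $j$, it shows that $\M_j\cap\{t\leq s\}$ is compact and that $\Theta$ is bounded on this set independently of $j$. Lemma \ref{spread} then bounds $\ka_{\min}$ from below over $\{|x|\leq R+1\}$, and \eqref{maxmin} bounds $\ka_{\max}$ from above. So for all large $j$,
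\be\label{final}
|Du_j|\leq r<1,\qquad C_0^{-1}I\leq D^2u_j\leq C_0I\qquad\text{on }\{|x|\leq R+1\},
\ee
with $r$ and $C_0$ independent of $j$.

Let $|x|\leq R$. By \eqref{final}, the image under $Du_j$ of the unit ball about $x$ contains the ball of radius $1/(2C_0)$ about $Du_j(x)$, and $D^2\us_j\leq C_0I$ there. Lemma \ref{reg} and the inverse function theorem bound all derivatives of $u_j$ at $x$, uniformly in $j$ and $x$. Hence $u_j\to u$ in $C^\infty_{\rm loc}(\R^n)$. The limit satisfies \eqref{eq} and \eqref{bounds}, and it is spacelike and strictly convex by \eqref{final}.

It remains to find the Gauss image. Lemma \ref{c0lem}(1), applied to $\xi_j=Du_j(x)$, gives $Du(\R^n)\subset\conv(\F)$. Since $D^2u>0$, this image is open, and so it lies in $\Omega$. Conversely, if $\xi\in\Omega$, then $u(x)-x\cdot\xi\geq V_\F(x)-x\cdot\xi\to\infty$ as $|x|\to\infty$. At a minimum point of $u(x)-x\cdot\xi$ we have $Du=\xi$.
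\end{proof}

\subsection{The case $\F=\dS^{n-1}$ with nonzero data}
This subsection is not needed for Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{full}]
Let $\us$ be the envelope of $\cS(\vp)$ with $\vp=-q$. We use the barriers of Treibergs \cite{Tre} in dual form. For $\theta\in\p B$ put
\[\ell^\pm_\theta(\xi)=\vp(\theta)+\nabla\vp(\theta)\cdot\xi\pm C(1-\theta\cdot\xi),\]
where $\nabla\vp$ is the tangential gradient, and $C$ is so large that $\ell_\theta^-\leq\vp\leq\ell_\theta^+$ on $\p B$ for all $\theta$. By the definition of $\us$ and Lemma \ref{comp},
\be\label{pinch}
\ell^-_\theta-w\leq\us\leq\ell^+_\theta-w\quad\text{on }\bar B.
\ee
Thus $\us(\theta)=\vp(\theta)$, and $\us$ has infinite radial slope at $\theta$. So the maximum in $u(x)=\max_{\bar B}(x\cdot\xi-\us)$ is always attained in $B$. By Proposition \ref{perron}, $u$ is a smooth, entire, strictly convex solution with $Du(\R^n)=B$. Moreover, \eqref{pinch} gives, uniformly in $\theta$ as $R\to\infty$,
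\[R+q(\theta)\leq u(R\theta)\leq\sqrt{1+|R\theta-D\ell^-_\theta|^2}-\ell^-_\theta(0)=R+q(\theta)+O(1/R).\]

Next apply Lemma \ref{seed} to $\us-\ell^-_\theta$, whose hypersurface is a translate of $\M_u$. At $\xi=r\theta$, its function $\tau$ is at least $1-2C(1-r)/\sqrt{1-r^2}$, which tends to $1$ as $r\to1$. Hence $f\geq1/4$ outside a compact subset of $B$, and the curvatures are bounded by \eqref{maxmin}.

Finally, the difference of two solutions tends to zero at infinity and satisfies a linear elliptic equation with no term of order zero. It vanishes by the maximum principle.
\end{proof}

\begin{rmk}
The nonexistence result \cite[Corollary 2]{WX} needs no curvature estimate. Suppose that $u$ is entire and convex with $\sup|Du|<1$. Then $\sqrt{4+|x|^2}-u$ attains its minimum. At that point $0\leq\ka_i\leq1/2$ for all $i$, so \eqref{eq} fails.
\end{rmk}

\end{document}
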